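\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\vol}{\operatorname{vol}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{problem*}{Problem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Sphere theorems for Finsler metrics of arbitrary reversibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rademacher's sphere theorem for non-reversible Finsler metrics requires a pinching of the flag curvature $K$ which tends to $1$ as the reversibility grows. We prove three sphere theorems which assume no bound on the reversibility, the Cartan tensor or the $S$-curvature. First, a closed Finsler manifold with $K\ge 1$ and injectivity radius greater than $\pi/2$ is a homotopy sphere; this is sharp. Second, the reversibility in Rademacher's theorem may be replaced by the asymmetry of closed curves, which gives the optimal pinching constant $1/4$ for the sum of a reversible metric and a closed one-form. Third, a simply connected $\delta$-pinched $n$-manifold, $\delta\ge1/2$, is a homotopy sphere unless its Busemann volume is at most $n\omega_n(8(1-\delta))^n$. Whether quarter-pinching alone suffices remains open; the first theorem reduces this question to an injectivity radius estimate.
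\end{abstract}

\section{Introduction}

The sphere theorem of M.~Berger \cite{Berger} and W.~Klingenberg \cite{Klingenberg} states that for a closed, simply connected Riemannian manifold $M$ with sectional curvature $K$,
\begin{equation}\label{eq:classical}
\tfrac14<K\le 1\quad\Longrightarrow\quad M\text{ is homeomorphic to }S^n .
\end{equation}
Complex projective space shows that $1/4$ cannot be lowered. The classical proof has two halves. The first is Klingenberg's estimate $\inj(M)\ge\pi$ for the injectivity radius. The second deduces from it that $M$ is a sphere, either by triangle comparison or by Morse theory for geodesic loops.

\medskip

For a Finsler metric $F$, the role of $K$ is played by the flag curvature. When $F$ is reversible, that is $F(-v)=F(v)$, the Morse-theoretic proof carries over; see Dazord \cite{Dazord} and \cite{Shen}. The general case was treated by H.-B.~Rademacher \cite{Rademacher,RademacherSurvey}. He introduced the reversibility $\lambda(F):=\max\{F(-v)\,;\,F(v)=1\}$ and proved, for $M$ closed and simply connected of dimension $n\ge3$, that
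\begin{equation}\label{eq:Rademacher}
\Bigl(\frac{\lambda}{1+\lambda}\Bigr)^2<K\le1\quad\Longrightarrow\quad M\text{ is a homotopy sphere}.
\end{equation}
This hypothesis degenerates as $\lambda\to\infty$. Moreover, curvature does not control $\lambda$: the Katok metrics on $S^n$ have $K\equiv1$ and arbitrarily large reversibility \cite{Ziller,Rademacher}. One is thus led to the following question.

\begin{problem*}
Is every closed, simply connected Finsler manifold with $1/4<K\le1$ a homotopy sphere, regardless of its reversibility? Does this hold at least for some pinching constant independent of $\lambda$?
\end{problem*}

Both halves of the classical proof break down here. Klingenberg's argument traverses half of a loop backwards. As for the second half, Toponogov's theorem is available for Finsler metrics only under further assumptions \cite{KOT}. And an injectivity radius of $\pi$ no longer forces geodesic loops to have length $2\pi$, because the two halves of a loop are not competing geodesics between the same ordered pair of points.

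We do not resolve the Problem in full. We carry out the second half for all Finsler metrics, with the optimal constant, and we show that the first half may be bypassed under either of two hypotheses which leave $\lambda$ unrestricted. The three results involve, respectively:
\begin{enumerate}
\item the injectivity radius;
\item the ratio between the two lengths of a closed curve;
\item the Busemann volume.
\end{enumerate}
By the solution of the Poincar\'e conjecture, ``homotopy sphere'' may be read throughout as ``homeomorphic to $S^n$''.

\subsection{Injectivity Radius}

In Section \ref{sec:inj} we show that for every closed Finsler manifold,
\begin{equation}\label{eq:intro-inj}
K\ge1\;,\;\;\inj(M)>\frac\pi2\quad\Longrightarrow\quad M\text{ is a homotopy sphere}.
\end{equation}
Neither an upper curvature bound nor simple connectivity is assumed. In particular, the answer to the Problem is positive, with constant $1/4$, for every metric satisfying Klingenberg's estimate.

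The proof uses neither triangles nor loops. We intersect the exterior of a fixed backward ball with the exterior of a moving forward ball. The curvature bound implies that components of this intersection can be born and can die, but can never merge. Their local intersection numbers therefore vanish, and so do all cup products of complementary positive degrees. The closest argument we know is Gromov's proof of \eqref{eq:classical}, presented by Eschenburg \cite{Eschenburg}, which also studies the exterior of a large ball. It relies on the local convexity of that exterior, which a bound on the flag curvature does not provide.

\subsection{Asymmetry of Closed Curves}

Write $L(c)$ for the length of a curve and $\bar c$ for the same curve run backwards, and set
\[
\lambda_0(F):=\sup\Bigl\{\frac{L(\bar c)}{L(c)}\;;\;c\text{ is a non-constant closed curve}\Bigr\}\in[1,\lambda(F)].
\]
In Section \ref{sec:closed} we prove \eqref{eq:Rademacher} with $\lambda_0$ in place of $\lambda$. Changing $F$ to $F+df$ leaves $\lambda_0$ untouched, while it can make $\lambda$ as large as one wishes. Hence the constant $1/4$ suffices for the sum of any reversible metric and any closed one-form. The lifting argument we use is that of Klingenberg and Rademacher; what is new is the choice of the base point.

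\subsection{Busemann Volume}

In Section \ref{sec:vol} we show that if $M$ is simply connected and not a homotopy sphere, and $1/2\le\delta\le K\le1$, then its Busemann volume is at most
\[
n\omega_n\bigl(8(1-\delta)\bigr)^n ,
\]
where $\omega_n$ is the volume of the Euclidean unit ball. This answers the second part of the Problem for metrics whose volume is bounded below. The proof counts geodesics on average, in the manner of Berger and Bott \cite{BergerBott}.

\section{Preliminaries}\label{sec:pre}

We gather here the standard facts we need, and refer to \cite{BCS,Shen} for proofs. Throughout, $M$ is a closed connected manifold of dimension $n\ge2$.

\subsection{Finsler Metrics}

A Finsler metric is a function $F:TM\to[0,\infty)$ which is positively homogeneous of degree one, smooth and positive off the zero section, and whose fiberwise Hessian $g_v:=\frac12D^2(F^2)(v)$ is positive definite for all $v\ne0$. We write $SM=\{F=1\}$. Geodesics have unit speed unless stated otherwise. The distance $d(p,q)$ is the infimum of the lengths of curves from $p$ to $q$, and the forward and backward balls are
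\[
B^+(p,r)=\{z\,;\,d(p,z)<r\},\qquad B^-(q,r)=\{z\,;\,d(z,q)<r\}.
\]

Let $\inj^+(p)$ (respectively $\inj^-(p)$) be the supremum of those $r$ for which every geodesic of length $r$ starting (respectively ending) at $p$ is minimizing. Set
\[
\inj(M):=\inf_p\inj^+(p)=\inf_p\inj^-(p)>0 .
\]
For $0<r<\inj^\pm(p)$, the ball $B^\pm(p,r)$ is an open disc bounded by a smoothly embedded sphere. Since this sphere and $M$ are connected, the complement of the ball is connected and non-empty.

The function $d$ is smooth on $\{0<d<\inj(M)\}\subset M\times M$, and $d(\cdot,q)$ is smooth where its value lies in $(0,\inj^-(q))$. At such points $z$,
\begin{equation}\label{eq:first-var}
D_z\,d(p,\cdot)=g_u(u,\cdot),\qquad D_z\,d(\cdot,q)=-g_w(w,\cdot),
\end{equation}
where $u$ and $w$ are the velocities at $z$ of the minimizing geodesics from $p$ to $z$ and from $z$ to $q$. The Legendre map $u\mapsto g_u(u,\cdot)$ is injective and positively homogeneous of degree one.

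\subsection{Jacobi Fields and the Index}

Let $\gamma$ be the geodesic with initial velocity $v\in SM$. Trivialize its $g_{\dot\gamma}$-normal bundle by a parallel orthonormal frame. The normal Jacobi fields vanishing at $0$ are then described by the matrix equation
\begin{equation}\label{eq:Jacobi}
A_v''+R\,A_v=0,\qquad A_v(0)=0,\quad A_v'(0)=\mathrm{Id},
\end{equation}
where $R(t)$ is a symmetric matrix of size $n-1$. The notation $\delta\le K\le1$ means that $\delta\,\mathrm{Id}\le R\le\mathrm{Id}$ along every geodesic.

For a variation of $\gamma|_{[0,\ell]}$ with fixed endpoints and normal variation field $Y$, the second variation of length is
\[
I(Y)=\int_0^\ell\bigl(|Y'|^2-\langle RY,Y\rangle\bigr)\,dt .
\]
If $K\ge\delta>0$ and $e\neq0$ is a parallel normal field, then
\begin{equation}\label{eq:sine}
\ell>\pi/\sqrt\delta\quad\Longrightarrow\quad I\bigl(\sin(\pi t/\ell)\,e\bigr)\le\frac\ell2\Bigl(\frac{\pi^2}{\ell^2}-\delta\Bigr)|e|^2<0 .
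\end{equation}
So geodesics longer than $\pi/\sqrt\delta$ have index at least $n-1$, and $\pi_1(M)$ is finite (Bonnet--Myers). If $K\le1$, then geodesics shorter than $\pi$ have no conjugate points and have index $0$.

\subsection{Morse Theory}

Let $\Omega_{p,q}$ be the space of $H^1$ paths $c:[0,1]\to M$ from $p$ to $q$. Its inclusion in the space of continuous paths is a homotopy equivalence, so that $\pi_k(\Omega_{p,q})=\pi_{k+1}(M)$. Put
\[
\Omega^t_{p,q}:=\Bigl\{c\in\Omega_{p,q}\;;\;\int_0^1F(\dot c)^2\le t^2\Bigr\}.
\]
Paths in $\Omega^t_{p,q}$ have length at most $t$. For the following theorem see \cite{Milnor} in the Riemannian case and \cite{Shen,RademacherSurvey,CJM} in the Finsler case.

\begin{thm}[Morse]\label{thm:Morse}
Suppose that $q\neq p$ is not conjugate to $p$ along any geodesic, and that $t$ is not the length of a geodesic from $p$ to $q$. Then $\Omega_{p,q}$ has the homotopy type of a CW complex with one $k$-cell for each geodesic of index $k$ from $p$ to $q$. Up to homotopy, it is obtained from $\Omega^t_{p,q}$ by attaching the cells of the geodesics longer than $t$.
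\end{thm}

We also recall that a closed $(n-1)$-connected $n$-manifold is a homotopy sphere.

\section{Injectivity Radius}\label{sec:inj}

We prove a slightly stronger form of \eqref{eq:intro-inj}, in which a large injectivity radius at one point makes up for a small one elsewhere.

\begin{thm}[Injectivity Radius Sphere Theorem]\label{thm:inj}
Let $(M,F)$ be a closed Finsler manifold with $K\ge\delta>0$. Assume that for some $q\in M$,
\[
\inj(M)+\inj^-(q)>\frac{\pi}{\sqrt\delta}\,.
\]
Then $M$ is a homotopy sphere.
\end{thm}

\begin{cor}\label{cor:inj}
A closed Finsler manifold with $K>1/4$ and $\inj(M)\ge\pi$ is a homotopy sphere.
\end{cor}

\begin{rem}
The theorem is sharp. The standard metrics on $\R P^n$ and on $\mathbb{C}P^m$, $m\ge2$, normalized by $\min K=1$, have injectivity radius $\pi/2$ at every point. By passing to the metric $F(-v)$, one may replace $\inj^-(q)$ by $\inj^+(q)$.
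\end{rem}

\subsection{Intersecting the Exteriors of Two Balls}

Choose $a,b,\eta$ so that
\[
0<\eta<a<\inj(M),\qquad \eta<b<\inj^-(q),\qquad a+b-2\eta>\pi/\sqrt\delta .
\]
Write $f_p=d(p,\cdot)$ and $h=d(\cdot,q)$. The point $q$ stays fixed, while $p$ ranges over $M$.

To round off the corner of $\{f_p\ge a\}\cap\{h\ge b\}$, fix a smooth function $\psi:\R\to[0,\infty)$ which vanishes on $[0,\infty)$ and satisfies $\psi'<0<\psi''$ on $(-\infty,0)$. Set $c_0=\psi(-\eta)$ and
\begin{gather*}
G_p(z):=\psi\bigl(f_p(z)-a\bigr)+\psi\bigl(h(z)-b\bigr),\\
Z:=\{(p,z)\in M\times M\,;\,G_p(z)\le c_0\},\qquad Z_p:=\{z\,;\,(p,z)\in Z\}.
\end{gather*}
The function $(p,z)\mapsto G_p(z)$ is continuous, and is smooth where $z\notin\{p,q\}$. On the compact set $Z$ we have
\begin{equation}\label{eq:lower}
f_p(z)\ge a-\eta,\qquad h(z)\ge b-\eta ,
\end{equation}
so $G$ is smooth near $Z$. We call $(p,z)$ a \emph{fold point} if $G_p(z)=c_0$ and $z$ is a critical point of $G_p$.

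\begin{lem}\label{lem:fold}
Fold points exist. At every fold point $(p,z)$, the Hessian of $G_p$ at $z$ is positive definite.
\end{lem}

\begin{proof}
Let $(p,z)$ be a fold point, and put $s_1=f_p(z)-a$ and $s_2=h(z)-b$. At least one of these is negative, since $c_0>0$. If only one were negative, then $D G_p\ne0$ at $z$ by \eqref{eq:first-var}. So both are negative, and in the notation of \eqref{eq:first-var},
\[
|\psi'(s_1)|\,g_u(u,\cdot)=|\psi'(s_2)|\,g_w(w,\cdot).
\]
By the properties of the Legendre map, $|\psi'(s_1)|u=|\psi'(s_2)|w$. As $F(u)=F(w)=1$, we conclude that $u=w$ and $s_1=s_2=:s$. The two minimizing segments therefore form a single geodesic $\gamma$ from $p$ to $q$. By \eqref{eq:lower}, its length $\ell$ exceeds $\pi/\sqrt\delta$.

All points of $\gamma$ with parameter close to that of $z$ are critical for $f_p+h$. Hence $u$ lies in the kernel of $H:=\Hess_z(f_p+h)$. Next, let $e\ne0$ be $g_u$-orthogonal to $u$. Take a variation $\gamma_\tau$ with fixed endpoints whose variation field is as in \eqref{eq:sine}, scaled so as to equal $e$ at $z$, and let $z_\tau$ be the point of $\gamma_\tau$ corresponding to $z$. Then $(f_p+h)(z_\tau)\le L(\gamma_\tau)$, with equality at $\tau=0$. By \eqref{eq:sine}, $H(e,e)<0$. Finally, since $Dh=-Df_p$ at $z$,
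\[
\Hess_zG_p=\psi'(s)\,H+2\psi''(s)\,Df_p\otimes Df_p .
\]
On the vector $e+\tau u$ this equals $\psi'(s)H(e,e)+2\psi''(s)\tau^2$, so the Hessian is positive definite.

For existence, choose $s\in(-\eta,0)$ with $2\psi(s)=c_0$. Take a geodesic of length $(a+s)+(b+s)$ ending at $q$, let $p$ be its initial point, and let $z$ be its point at time $a+s$. Both segments are minimizing, so $G_p(z)=c_0$, and $z$ is critical by \eqref{eq:first-var}.
\end{proof}

It follows that $Z_p$ consists of finitely many isolated points, which are the folds, together with a compact domain with smooth boundary. In particular it has finitely many components. We next check that these components never merge.

\begin{lem}\label{lem:merge}
Every component $P$ of $Z_{p_0}$ has an open neighborhood $N\subset M$ so that, for all $p$ close to $p_0$, the set $Z_p$ misses $\partial N$ and $Z_p\cap N$ is connected or empty.
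\end{lem}

\begin{proof}
Take $N$ so small that $G_{p_0}$ is smooth near $\overline N$ and $\overline N\cap Z_{p_0}=P$. Then $G_p>c_0$ on $\partial N$ for $p$ close to $p_0$.

If $P$ is not a fold, then $c_0$ is a regular value of $G_{p_0}$ on $\overline N$, and so $Z_p\cap N$ is diffeomorphic to $P$ for $p$ close to $p_0$. If $P$ is a fold, then by Lemma \ref{lem:fold} we may take $N$ to be a coordinate ball on which $G_p$ is convex for all $p$ close to $p_0$. In this case $Z_p\cap N$ is convex.
\end{proof}

\begin{lem}\label{lem:connected}
The set $Z$ is connected.
\end{lem}

\begin{proof}
Consider the projection $(p,z)\mapsto z$ from $Z$ to the connected set $M\setminus B^-(q,b-\eta)$. Its fiber over $z$ is
\[
\bigl\{p\;;\;\psi(d(p,z)-a)\le c_0-\psi(h(z)-b)\bigr\}=M\setminus B^-(z,r)
\]
for some $r\in[a-\eta,a]$. This is connected and non-empty, because $a<\inj(M)$. A compact space which maps onto a connected Hausdorff space with connected fibers is connected.
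\end{proof}

\subsection{Local Intersection Numbers}

Let $\FF$ be a field over which $M$ is oriented; all (co)homology below has coefficients in $\FF$. Let $E\subset M$ be compact and let $Q\subset E$ be relatively open and closed. There is a unique class in $H_n(M,M\setminus E)$ which restricts to the orientation at each point of $Q$ and to zero at each point of $E\setminus Q$ \cite[Lemma 3.27]{Hatcher}. We denote the value of $\alpha\in H^n(M,M\setminus E)$ on this class by $\langle\alpha,Q\rangle$. By uniqueness, it is additive in $Q$. For the same reason, if $E\subset E'$ are compact, $\alpha'$ is the image of $\alpha$ in $H^n(M,M\setminus E')$, and $Q'$ is open and closed in $E'$, then
\begin{equation}\label{eq:natural}
\langle\alpha',Q'\rangle=\langle\alpha,Q'\cap E\rangle .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:inj}]
Let $0<k<n$, $x\in H^k(M)$ and $y\in H^{n-k}(M)$. We claim that $x\smile y=0$.

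Choose $\theta\in(0,\eta/2)$ with $2\psi(-2\theta)<c_0$, and set
\[
U=B^-(q,b-\theta),\qquad V_p=B^+(p,a-\theta),\qquad E_p=M\setminus(U\cup V_p).
\]
Then $G_p<c_0$ on $E_p$, so $E_p\subset Z_p$. As $U$ and $V_p$ are contractible, $x$ and $y$ have unique lifts $\hat x\in H^k(M,U)$ and $\hat y_p\in H^{n-k}(M,V_p)$. Put
\[
\alpha_p:=\hat x\smile\hat y_p\in H^n(M,M\setminus E_p).
\]
Define $\iota:Z\to\FF$ by $\iota(p,z)=\langle\alpha_p,P\cap E_p\rangle$, where $P$ is the component of $Z_p$ containing $z$.

Let us verify that $\iota$ is locally constant. Fix $(p_0,z_0)\in Z$, and let $N$ be the neighborhood given by Lemma \ref{lem:merge} for the component of $z_0$. Set
\[
V'=B^+(p_0,a-2\theta),\qquad E'=M\setminus(U\cup V'),\qquad \alpha'=\hat x\smile\hat y',
\]
where $\hat y'$ is the lift of $y$ to $H^{n-k}(M,V')$. By the choice of $\theta$, we have $G_{p_0}<c_0$ on the compact set $E'$. So for $p$ close to $p_0$ we have $V'\subset V_p$ and $E_p\subset E'\subset Z_p$. In particular, $E'\cap N$ is open and closed in $E'$. By uniqueness of lifts, $\alpha_p$ maps to $\alpha'$. If $(p,z)\in Z$ is close to $(p_0,z_0)$, then the component of $z$ in $Z_p$ is $Z_p\cap N$, and \eqref{eq:natural} gives
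\[
\iota(p,z)=\langle\alpha_p,E_p\cap N\rangle=\langle\alpha',E'\cap N\rangle .
\]
The right-hand side does not depend on $(p,z)$.

At a fold point $(p,z)$ the component is $\{z\}$, which misses $E_p$, so $\iota(p,z)=0$. By Lemmas \ref{lem:fold} and \ref{lem:connected}, $\iota$ vanishes identically. Now fix any $p$, apply \eqref{eq:natural} with $E'=Q'=M$, and sum over the components $P$ of $Z_p$:
\[
\langle x\smile y,[M]\rangle=\langle\alpha_p,E_p\rangle=\sum_P\langle\alpha_p,P\cap E_p\rangle=0 .
\]
This proves the claim. By Poincar\'e duality, $H^k(M;\FF)=0$ for $0<k<n$.

Taking $\FF=\mathbb{Z}/2$ shows that $M$ is orientable, so this vanishing holds over every field. It also holds for every connected covering of $M$. Indeed, such a covering is closed, as $\pi_1(M)$ is finite, and it satisfies the hypotheses, as lifts of minimizing geodesics are minimizing. If $\pi_1(M)$ were non-trivial, it would contain a subgroup of prime order $r$, and the corresponding covering would have non-zero $H^1$ over $\mathbb{Z}/r$. Hence $M$ is a simply connected homology sphere, and therefore a homotopy sphere.
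\end{proof}

\section{Asymmetry of Closed Curves}\label{sec:closed}

We now drop the assumption on the injectivity radius. In this section, and in the definition of $\lambda_0$, all curves are of class $H^1$.

\begin{thm}\label{thm:closed}
Let $(M,F)$ be a closed, simply connected Finsler manifold of dimension $n\ge3$, and let $\lambda_0=\lambda_0(F)$. If
\[
\Bigl(\frac{\lambda_0}{1+\lambda_0}\Bigr)^2<K\le1,
\]
then $M$ is a homotopy sphere.
\end{thm}

\begin{cor}\label{cor:closed}
Let $M$ be as above, and let $F=F_0+\beta$ be a Finsler metric, where $F_0$ is reversible and $\beta$ is a closed one-form. If the flag curvature of $F$ satisfies $1/4<K\le1$, then $M$ is a homotopy sphere.
\end{cor}

Indeed, $\beta$ is exact, so $\lambda_0(F)=1$. Note that nothing is assumed about the curvature of $F_0$ or the size of $\beta$.

\subsection{Choosing the Base Point}

The bound on closed curves extends to all curves ending at one well-chosen point. We find this point using an action potential of the kind introduced by Ma\~n\'e \cite{Mane}.

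\begin{lem}\label{lem:base}
There exists $p\in M$ so that $L(\bar c)\le\lambda_0L(c)$ for every curve $c$ ending at $p$.
\end{lem}

\begin{proof}
The functional $\mathcal A(c)=\lambda_0L(c)-L(\bar c)$ is additive under concatenation and non-negative on closed curves. Let $\Phi(x,y)$ be its infimum over curves from $x$ to $y$. Closing up such curves by a fixed curve from $y$ to $x$ shows that $\Phi(x,y)>-\infty$. Also
\[
\Phi(x,z)\le\Phi(x,y)+\Phi(y,z),\qquad \Phi(x,y)\le\lambda_0\,d(x,y).
\]
Hence, for a fixed $o\in M$, the function $\Phi(o,\cdot)$ is continuous. Let $p$ be a maximum point. Then $\Phi(x,p)\ge\Phi(o,p)-\Phi(o,x)\ge0$ for all $x$, which is the assertion.
\end{proof}

\subsection{Lifting Loops}

The following lemma is standard; its proof is recalled in the Appendix.

\begin{lem}\label{lem:lift}
Assume that $K\le1$, and let $\mathcal D=\{v\in T_pM\,;\,F(v)<\pi\}$. Then $\exp_p$ is a local homeomorphism on $\mathcal D$. Every curve starting at $p$ of length less than $\pi$ has a unique lift to $\mathcal D$ starting at $0$. The lift depends continuously on the curve in the uniform topology.
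\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
Let $p$ be given by Lemma \ref{lem:base}. Put $\delta=\min K$ and $T=\pi+\pi/\lambda_0$. Our hypothesis says that $\pi\le\pi/\sqrt\delta<T$.

Let $c\in\Omega_{p,p}$ have length less than $T$. Then
\[
J(c):=\bigl\{s\in[0,1]\;;\;L(c|_{[0,s]})<\pi,\;\;L(c|_{[s,1]})<\pi/\lambda_0\bigr\}
\]
is a non-empty interval. For $s\in J(c)$, the arc $c|_{[0,s]}$ has a lift $c^+$ with $c^+(0)=0$. The arc $c|_{[s,1]}$ ends at $p$, so by Lemma \ref{lem:base} its reverse is shorter than $\pi$. It therefore has a lift $c^-$ with $c^-(1)=0$. Being lifts of the same curve under a local homeomorphism, $c^+$ and $c^-$ agree either everywhere or nowhere on $J(c)$. In the first case we call $c$ \emph{liftable}, and $c^\pm$ combine into a loop $\tilde c$ in $\mathcal D$ based at $0$.

Suppose that $c_j\to c$ in $\Omega_{p,p}$ and $s\in J(c)$. Then $s\in J(c_j)$ for large $j$, and $c_j^\pm(s)\to c^\pm(s)$. Since $\exp_p$ is locally injective, $c_j$ is liftable for large $j$ if and only if $c$ is. So liftability is an open and closed condition among loops shorter than $T$, and $\tilde c$ depends continuously on $c$.

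Fix $t_0\in(\pi/\sqrt\delta,T)$. By Sard's theorem there is a point $q\ne p$, not conjugate to $p$, with $d(q,p)<T-t_0$. Let $\sigma$ be a minimizing geodesic from $q$ to $p$, and choose $t\in(\pi/\sqrt\delta,t_0)$ as in Theorem \ref{thm:Morse}. By \eqref{eq:sine}, $\Omega_{p,q}$ is obtained from $\Omega^t_{p,q}$ by attaching cells of dimension at least $n-1\ge2$. As $M$ is simply connected, it follows that $\Omega^t_{p,q}$ is connected, and that
\begin{equation}\label{eq:onto}
\pi_k(\Omega^t_{p,q})\to\pi_k(\Omega_{p,q})\quad\text{is onto for }k\le n-2 .
\end{equation}

For $c\in\Omega^t_{p,q}$, the loop $c*\sigma$ is shorter than $T$. Since $L(\sigma)<\pi/\lambda_0$, we have $L(\bar\sigma)<\pi<t$. Thus $\bar\sigma$, parametrized with constant speed, lies in $\Omega^t_{p,q}$. The loop $\bar\sigma*\sigma$ is liftable, because its two lifts trace the same arc. By connectedness, $c*\sigma$ is liftable for every $c\in\Omega^t_{p,q}$.

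Contracting the lifted loops radially in $\mathcal D$ shows that $c\mapsto c*\sigma$ is null-homotopic, as a map from $\Omega^t_{p,q}$ to the space of continuous loops at $p$. On the whole of $\Omega_{p,q}$ the same map is a homotopy equivalence. So the maps in \eqref{eq:onto} are zero, and $\pi_{k+1}(M)=0$ for all $k\le n-2$.
\end{proof}

\begin{rem}
Translating the unit balls of $F$ by a vector field $W$ with $F(-W)<1$ produces a new Finsler metric, the Zermelo deformation of $F$ (see \cite{BRS}). When $W$ is a Killing field, the range of the flag curvature does not change \cite{FM}. Corollary \ref{cor:closed} therefore extends to all deformations of $F_0+\beta$ by its Killing fields, a class which contains the Katok metrics.
\end{rem}

\section{Busemann Volume}\label{sec:vol}

The Busemann measure $m$ on $M$ is defined by requiring that the Lebesgue measure $m_x$ it induces on $T_xM$ give volume $\omega_n$ to the unit ball $\{F<1\}$. It is unchanged by Zermelo deformation with an arbitrary vector field, so a lower bound on $m(M)$ does not restrict the reversibility.

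\begin{thm}\label{thm:vol}
Let $(M,F)$ be a closed, simply connected Finsler manifold of dimension $n\ge3$ with $\delta\le K\le1$, where $\delta\ge1/2$. If
\[
m(M)>n\omega_n\bigl(8(1-\delta)\bigr)^n,
\]
then $M$ is a homotopy sphere.
\end{thm}

We first show that the Jacobi fields are small at the times when the index can lie strictly between $0$ and $n-1$.

\begin{lem}\label{lem:small}
If $1/2\le\delta\le K\le1$, then $\|A_v(t)\|_{op}\le8(1-\delta)$ for all $v\in SM$ and $t\in[\pi,\pi/\sqrt\delta]$.
\end{lem}

\begin{proof}
Put $k=\sqrt{(1+\delta)/2}$ and $\varepsilon=(1-\delta)/2$, so that $\|k^2\mathrm{Id}-R\|_{op}\le\varepsilon$. We have $k^2\ge3/4$, $\varepsilon\le1/4$ and $t\le9/2$. For a unit vector $e$, let $Y=A_ve$ and $\mathcal E=|Y'|^2+k^2|Y|^2$. By \eqref{eq:Jacobi}, $\mathcal E'\le2\varepsilon|Y||Y'|\le(\varepsilon/k)\,\mathcal E$. Hence $|Y|\le e^{\varepsilon t/(2k)}/k\le2/k$ on $[0,t]$. Variation of constants gives
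\[
Y(t)=\frac{\sin kt}{k}\,e+\int_0^t\frac{\sin k(t-s)}{k}\,\bigl(k^2\mathrm{Id}-R(s)\bigr)Y(s)\,ds .
\]
The integral has norm at most $2\varepsilon t/k^2\le12\varepsilon$. Since $1-k\le\varepsilon$ and $k/\sqrt\delta-1\le\varepsilon/(2\delta)\le\varepsilon$, we have $|kt-\pi|\le\pi\varepsilon$. So the first term has norm at most $\pi\varepsilon/k\le4\varepsilon$, and $|Y(t)|\le16\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vol}]
Suppose that $M$ is not a homotopy sphere. Let $\nu(p,q)$ be the number of geodesics from $p$ to $q$ with length in $[\pi,\pi/\sqrt\delta]$. All other geodesics have index $0$ or at least $n-1$. If $\nu(p,q)=0$ for some non-conjugate pair $p\neq q$, then by Theorem \ref{thm:Morse} the connected space $\Omega_{p,q}$ has no cells in dimensions $1,\dots,n-2$, and $M$ is $(n-1)$-connected. This is excluded. By Sard's theorem,
\begin{equation}\label{eq:count}
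m(M)^2\le\int_M\int_M\nu(p,q)\,dm(q)\,dm(p).
\end{equation}

Define $\phi:SM\to(0,\infty)$ by $m_x=\phi(v)\vol_{g_v}$ for $v\in S_xM$. Let $\sigma_x$ be the Riemannian measure which $g$ induces on $S_xM$. In polar coordinates, $dm_x=r^{n-1}\phi\,dr\,d\sigma_x$, so that $\int\phi\,d\sigma_x=n\omega_n$. The Legendre map pulls back the symplectic volume of $T^*M$ to $\phi^{-2}\,dm_x\,dm(x)$. Consequently, the geodesic flow $(\varphi_t)$ preserves the Liouville measure
\[
d\mathcal L=\phi^{-1}\,d\sigma_x\,dm(x),\qquad\text{and}\qquad\int_{SM}\phi^2\,d\mathcal L=n\omega_n\,m(M).
\]

The map $(t,v)\mapsto\exp_p(tv)$ has Jacobian $\phi(\varphi_tv)\,|\det A_v(t)|$ with respect to $dt\,d\sigma_p$ and $m$. By the area formula, the right-hand side of \eqref{eq:count} equals
\[
\int_\pi^{\pi/\sqrt\delta}\int_{SM}\phi(v)\,\phi(\varphi_tv)\,|\det A_v(t)|\;d\mathcal L(v)\,dt .
\]
We have no pointwise control of $\phi$ along the flow, which would amount to a bound on the $S$-curvature. However, by Cauchy--Schwarz and the invariance of $\mathcal L$,
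\[
\int_{SM}\phi\cdot(\phi\circ\varphi_t)\,d\mathcal L\le\int_{SM}\phi^2\,d\mathcal L .
\]
Using Lemma \ref{lem:small} and $\pi/\sqrt\delta-\pi\le\pi(1-\delta)$, we arrive at
\[
m(M)^2\le\pi(1-\delta)\bigl(8(1-\delta)\bigr)^{n-1}\,n\omega_n\,m(M),
\]
which contradicts the hypothesis.
\end{proof}

\begin{rem}
Suppose that $M$ is simply connected and not a homotopy sphere, and that $1/4<\delta\le K\le1$ with $\delta<1$. Our three theorems then require that
\[
\inj(M)\le\frac{\pi}{2\sqrt\delta},\qquad \lambda_0(F)\ge\frac{\sqrt\delta}{1-\sqrt\delta},\qquad m(M)\le n\omega_n\bigl(8(1-\delta)\bigr)^n,
\]
the last provided that $\delta\ge1/2$. We do not know whether such a metric exists.
\end{rem}

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:lift}]
The map $\exp_p$ is of class $C^1$, and its differential at $0$ is the identity. As there are no conjugate points before time $\pi$, it is a local $C^1$ diffeomorphism on $\mathcal D$. Hence lifts are unique and exist for a short time.

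Let $u\in\mathcal D\setminus\{0\}$, and let $\xi$ be the terminal unit velocity of the geodesic $s\mapsto\exp_p(su)$, $s\in[0,1]$. The Gauss lemma and the inequality $g_\xi(\xi,\cdot)\le F$ give
\[
D_uF(w)=g_\xi\bigl(\xi,D_u\exp_p(w)\bigr)\le F\bigl(D_u\exp_p(w)\bigr)\qquad\forall w\in T_pM .
\]
For a partial lift $\tilde c$ of $c$, the function $F\circ\tilde c$ is absolutely continuous, and its derivative vanishes almost everywhere on $\{\tilde c=0\}$. Therefore $F(\tilde c(s))\le L(c|_{[0,s]})\le L(c)<\pi$. The partial lift stays in a compact subset of $\mathcal D$, and so it extends to the whole interval.

For continuity, divide the parameter interval into finitely many closed pieces, each mapped by $\tilde c$ into an open set on which $\exp_p$ is a homeomorphism. Apply the corresponding local inverses to a curve uniformly close to $c$. The resulting arcs agree at the division points, so they form the lift of that curve, and they are uniformly close to $\tilde c$.
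\end{proof}

\end{document}
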